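\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Frac}{Frac}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
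\newtheorem{notation}[equation]{Notation}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Twisted \'etale cohomology and $p$-adic $L$-functions]{Twisted \'etale cohomology and $p$-adic $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$. De Jeu and Navilarekallu related the $p$-adic $L$-function of an even Artin character of a totally real field, at each point $e$ of its domain, to \'etale cohomology groups with a $p$-adic twist $1-e$. We give a short proof of their theorem, and of their result on the structure of these groups over an arbitrary number field. The main point is to compare two power series once, rather than their values at one point at a time. As in their work, the main conjecture of Iwasawa theory enters only for $1$-dimensional characters of order prime to $p$, and for $p=2$ it is an assumption.
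\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime number and $k$ is a number field with absolute Galois group $G_k$. Let $V$ be an Artin representation of $G_k$ of dimension $d\ge1$ over a finite extension $E$ of $\Q_p$, with character $\eta$. Write $\cO$ for the valuation ring of $E$, choose a $G_k$-stable $\cO$-lattice $M$ in $V$, and put $W=V/M$. Let $P$ be the set of primes of $k$ above $p$, and $S$ a finite set of finite primes containing $P$ and the finite primes where $V$ ramifies. Then $W$ is an \'etale sheaf on the spectrum of the ring $\cO_{k,S}$ of $S$-integers. The absolute value on $\Qpbar$ is normalized by $|p|=1/p$.

For odd $p$, Coates and Lichtenbaum \cite{CL} conjectured that the $p$-adic size of a non-zero Artin $L$-value at a negative integer is the multiplicative Euler characteristic of a Tate twist of such a sheaf. Bayer and Neukirch \cite{BN} derived the case of the trivial character from the main conjecture of Iwasawa theory. De Jeu and Navilarekallu \cite{dJN} obtained the conjecture as a special case of a purely $p$-adic theorem, in which the integer becomes a $p$-adic variable. Our purpose is to prove the two main results of \cite{dJN} more simply.

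We first recall the twists. Factor the $p$-cyclotomic character as $\psi=\omega\cdot\tw\psi$, where $\omega$ is the Teichm\"uller character (taken modulo $4$ if $p=2$) and $\tw\psi$ has values in $1+2p\Z_p$. Let $k_\infty/k$ be the cyclotomic $\Z_p$-extension, $\gamma$ a topological generator of $\Gamma=\Gamma_k=\Gal(k_\infty/k)$, and $q=\tw\psi(\gamma)$. For $e$ in
\[
 \fB_k(E)=\{e\in E : |e|<|q-1|^{-1}p^{-1/(p-1)}\}
\]
there is a character $\kappa_e=\tw\psi^{1-e}$ of $\Gamma$, and we put $W\tw{1-e}=W\otimes\kappa_e$. Let $\fB_\eta(E)$ be $\fB_k(E)\setminus\{1\}$ if $\eta$ contains the trivial character, and $\fB_k(E)$ otherwise. An $\cO$-module is \emph{cofinitely generated} if its Pontryagin dual is finitely generated; its corank and its number of cogenerators are the rank and the number of generators of the dual. For $k$ totally real, $\eta$ is \emph{even} if all complex conjugations act trivially on $V$. We write $G_v$ for a decomposition group at a place $v$.

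The first result is \cite[Theorem~1.4]{dJN}. Its statement on cofinite generation, apart from the uniform bound, goes back to Tate.

\begin{theorem}\label{thmA}
For $e$ in $\fB_k(E)$ put $H^i_e=H^i(\cO_{k,S},W\tw{1-e})$.
\begin{enumerate}
\item Every $H^i_e$ is cofinitely generated, and its number of cogenerators is bounded in terms of $S$, $\eta$ and $k$ alone.
\item The coranks $r_i$ of $H^i_e$ $(i=0,1,2)$ do not depend on $M$, and
\[
 r_0-r_1+r_2=-[k:\Q]\,d+\sum_{v\mid\infty}\corank W^{G_v}.
\]
This number does not depend on $e$ and is at most $0$, with equality precisely when $k$ is totally real and $\eta$ is even. The corank $r_0$ does not depend on $S$, and neither do $r_1$ and $r_2$ if $e\ne0$.
\item If $e\neq1$ then $r_0=0$, and if $e=1$ then $r_0$ is the multiplicity of the trivial character in $\eta$. The function $e\mapsto\#H^0_e$ is locally constant on $\fB_\eta(E)$.
\item For odd $p$ the group $H^2_e$ is divisible. For $p=2$ the group $2H^2_e$ is divisible, and $H^2_e\simeq 2H^2_e\oplus\bigoplus_{v\mid\infty}W^{G_v}/2$.
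\end{enumerate}
\end{theorem}

When $k$ is totally real and $\eta$ is even we write $\chi$ instead of $\eta$. There is then a $p$-adic $L$-function $L_{p,S}(s,\chi,k)$ on $\fB_k(E)$, recalled in Section~\ref{secL}, and $L_p(s,\chi,k)$ denotes the same function with $P$ in place of $S$. The second and principal result is \cite[Theorem~1.8]{dJN}.

\begin{theorem}\label{thmB}
Suppose that $k$ is totally real and $\eta=\chi$ is even. For all but finitely many $e$ in $\fB_k(E)$, all the groups $H^i_e$ are finite. If $p$ is odd, or if $p=2$ and Assumption~\ref{ass} holds, then we also have the following.
\begin{enumerate}
\item For $e$ in $\fB_k(E)$, the order $\nu=\ord_{s=e}L_{p,S}(s,\chi,k)$ satisfies
\[ \min(1-r_0,\nu)\le r_2-r_0\le\nu. \]
\item The functions $L_{p,S}(s,\chi,k)$ and $L_p(s,\chi,k)$ are meromorphic on $\fB_k(E)$ and have no pole outside $s=1$. The order of a pole at $s=1$ is at most the multiplicity of the trivial character in $\chi$.
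\item For $e$ in $\fB_\chi(E)$ these conditions are equivalent: {\rm(a)} $L_{p,S}(e,\chi,k)\ne0$; {\rm(b)} $H^1_e$ is finite; {\rm(c)} $H^2_e$ is finite; {\rm(d)} $H^2_e=0$. When they hold,
\[
 |L_{p,S}(e,\chi,k)|=\bigl(\#H^0_e/\#H^1_e\bigr)^{1/[E:\Q_p]}.
\]
\end{enumerate}
\end{theorem}

Assumption~\ref{ass} is the one made in \cite{dJN}. The applications given there, to the conjecture of Coates and Lichtenbaum and to the equivariant Tamagawa number conjecture, follow from Theorem~\ref{thmB} and are not repeated here.

The proof in \cite{dJN} establishes the formula in (3) outside a finite set of $e$. It then reaches the remaining points and the orders of vanishing by a counting argument with nearby twists, and treats $e=1$ separately. We attach to $W$ a single quotient $F$ of power series. One exact sequence shows that $F$ has, at every point, the order and size required of $L_{p,S}$ in parts (1) and (3). It remains to see that $F$ and the $p$-adic $L$-function differ by a unit, and this can be tested while ignoring any finite set of points. No approximation argument is needed, nor continuous cohomology, nor the theorem that the Iwasawa module has no non-zero finite submodule. The sheaf-theoretic analysis of the point $s=0$ in \cite{dJN} is replaced by Dirichlet's unit theorem, and parts (2) and (4) of Theorem~\ref{thmA} come from a single identity.

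Several of the ideas are borrowed. Descent from $k_\infty$ is the method of \cite{CL,BN,dJN}. Greenberg \cite{G83} showed that the main conjecture bounds the poles of $p$-adic Artin $L$-functions. In \cite{G14} he formulated the main conjecture for Artin representations, $\mu$-invariants included, through the cohomology of $W$ over $k_\infty$, and we adopt that point of view. For odd $p$, our comparison result (Theorem~\ref{compare}) is a form of this main conjecture and is not new; we prove it directly and do not use \cite{G14}. Twisting by characters of $\Gamma$ of finite order is a device of \cite{G83}, and the use of a generic twist to exclude finite submodules is also Greenberg's \cite{G99}. The treatment of $\mu$-invariants by conjugate characters follows \cite{dJN}. We know of no reference for the argument with power sums in Step~2 of the proof of Theorem~\ref{compare}. It works for all $p$, and it also supplies a step that is incomplete in \cite{dJN} (see Remark~\ref{gap}).

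Section~\ref{seccof} contains the proof of Theorem~\ref{thmA}. Section~\ref{secL} recalls the $p$-adic $L$-functions. In Section~\ref{secIw} we state the input from Iwasawa theory and construct $F$. In Section~\ref{secEC} we compare $F$ with the $p$-adic $L$-function and deduce Theorem~\ref{thmB}.

\section{Cofinite generation and the additive Euler characteristic}\label{seccof}

\begin{notation}
Let $\Omega_S$ be the maximal extension of $k$ unramified outside $S$ and the infinite places, and $G_S=\Gal(\Omega_S/k)$. For a discrete $p$-primary $G_S$-module $A$ we write $H^i(A)$ for $H^i(G_S,A)$, which equals $H^i(\cO_{k,S},A)$ by \cite[II, Proposition~2.9]{ADT}. The field cut out by an Artin character $\eta$ is $k_\eta$. We let $\pi$ be a uniformizer of $\cO$, $\ell$ the length of an $\cO$-module, $A[a]$ the kernel of $a$ on $A$, and $A^\vee$ the Pontryagin dual.

Let $\fX$ be the group of continuous characters $\kappa:\Gamma\to\Qpbar^\times$. The map $\kappa\mapsto\kappa(\gamma)$ identifies it with the disc $|x-1|<1$. ``Almost all'' means all but finitely many. Put $W_\kappa=W\otimes\kappa$ and $r_i(\kappa)=\corank H^i(W_\kappa)$. Here and later we enlarge $E$ as needed. This tensors the cohomology with the larger valuation ring, so it changes neither coranks nor the numbers $(\#H^i)^{1/[E:\Q_p]}$.
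\end{notation}

We use three standard facts. First, if $A$ is a finite $\cO[G_S]$-module, then all $H^i(A)$ are finite, and
\begin{equation}\label{high}
 H^i(A)\simeq\bigoplus_{v\text{ real}}H^i(G_v,A)\qquad(i\ge3)
\end{equation}
\cite[8.3.20, 8.6.10]{NSW}. Second, for such $A$ we have Tate's formula \cite[8.7.4]{NSW}
\begin{equation}\label{tate}
 \ell(H^0(A))-\ell(H^1(A))+\ell(H^2(A))=\sum_{v\mid\infty}\ell(A^{G_v})-[k:\Q]\,\ell(A).
\end{equation}
Third, for a finite set of finite primes $S'\supseteq S$ and any discrete $p$-primary $G_S$-module $A$, there is the natural Gysin sequence (see \cite[II, \S1]{ADT} and \cite[VI, \S5]{Milne})
\begin{equation}\label{gysin}
 0\to H^1(\cO_{k,S},A)\to H^1(\cO_{k,S'},A)\to\bigoplus_{v\in S'\setminus S}A(-1)^{G_v}\to H^2(\cO_{k,S},A).
\end{equation}

For a finite prime $v\notin P$, with norm $Nv$, inertia group $I_v$ and arithmetic Frobenius $\Fr_v$, put
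\[
 \cE_v(\eta,\kappa)=\det\bigl(1-Nv^{-1}\kappa(\Fr_v)\Fr_v\mid V^{I_v}\bigr).
\]

\begin{lemma}\label{euler}
\begin{enumerate}
\item If $V$ is unramified at $v$ and $\cE_v(\eta,\kappa)\ne0$, then $W_\kappa(-1)^{G_v}$ has order $|\cE_v(\eta,\kappa)|^{-[E:\Q_p]}$.
\item The function $s\mapsto\cE_v(\eta,\kappa_s)$ on $\fB_k(E)$ has no zero outside $s=0$, and its order there is $\dim(V\otimes\omega^{-1})^{G_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group in (1) is the kernel on $V/M$ of an endomorphism of $M$ with determinant $\cE_v(\eta,\kappa)$. The function in (2) is the product of the factors $1-\zeta\exp(-s\lambda)$, where $\lambda=\log\tw\psi(\Fr_v)\ne0$ and $\zeta$ runs through the eigenvalues of $\Fr_v$ on $(V\otimes\omega^{-1})^{I_v}$. This action has finite order. Since $|s\lambda|<p^{-1/(p-1)}$, the number $\exp(-s\lambda)$ is a root of unity only for $s=0$.
\end{proof}

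\begin{proposition}\label{structure}
Put $B=\bigoplus_{v\mid\infty}W^{G_v}$. For every $\kappa$ in $\fX$ and $i\ge0$, the module $H^i(W_\kappa)$ is cofinitely generated, and its number of cogenerators is bounded in terms of $S$, $\eta$ and $k$. With $r_i=r_i(\kappa)$ we have
\[
 r_0-r_1+r_2=\corank B-[k:\Q]\,d,\qquad H^2(W_\kappa)\simeq(E/\cO)^{r_2}\oplus B/2B.
\]
\end{proposition}

\begin{proof}
Write $H^i$ for $H^i(W_\kappa)$. Multiplication by $\pi^n$ on $W_\kappa$ gives exact sequences
\begin{equation}\label{kummer}
 0\to H^{i-1}/\pi^n\to H^i(W_\kappa[\pi^n])\to H^i[\pi^n]\to0.
\end{equation}
By Nakayama's lemma for the compact dual, the number of cogenerators of $H^i$ is $\ell(H^i[\pi])$, which is at most $\ell(H^i(W_\kappa[\pi]))$. As $\kappa\equiv1\bmod\pi$, the module $W_\kappa[\pi]\simeq M/\pi M$ is a $d$-dimensional representation of $\Gal(k_\eta/k)$. Over $\overline\F_p$ it has at most $d$ composition factors, taken from the finitely many simple modules of this group. Each simple module is defined over a finite field, so has finite-dimensional $G_S$-cohomology. This gives the bound for $i\le2$. For $i\ge3$, \eqref{high} gives the bound $[k:\Q]\,d$.

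Write a cofinitely generated module as $A\simeq(E/\cO)^r\oplus A_\fin$ with $A_\fin$ finite. Then $\ell(A[\pi^n])=nr+\ell(A_\fin[\pi^n])$ and $\ell(A/\pi^n)=\ell(A_\fin[\pi^n])$. The character $\kappa$ is trivial on $G_v$ for $v\mid\infty$. So \eqref{tate} for $W_\kappa[\pi^n]$, combined with \eqref{kummer}, reads
\[
 n(r_0-r_1+r_2)+\ell(H^2_\fin[\pi^n])=n\bigl(\corank B-[k:\Q]\,d\bigr)+\ell(B_\fin[\pi^n])\qquad(n\ge1).
\]
Letting $n$ grow gives the formula for the coranks. The remaining terms then agree for every $n$, whence $H^2_\fin\simeq B_\fin$. Finally, the image of the norm of $G_v$ on $W$ is divisible and lies between $2W^{G_v}$ and $W^{G_v}$. Hence $2B$ is the maximal divisible submodule of $B$, and $B_\fin\simeq B/2B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{structure} gives (1), (4) and the formula in (2). For any group $G$ acting continuously and $\cO$-linearly on $M$, the dual of $W^G$ is the module of coinvariants of $\Hom_\cO(M,\cO)$, so $\corank W^G=\dim V^G$. Thus each term of the sum in (2) is at most $d$, and there are at most $[k:\Q]$ terms. This gives the sign and the case of equality.

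Any two lattices can be scaled so that $M\subseteq M'$. In
\begin{equation}\label{isogeny}
 0\to(M'/M)\otimes\kappa\to W_\kappa\to W'_\kappa\to0,\qquad W'=V/M',
\end{equation}
the first term has finite cohomology, so the $r_i$ do not depend on $M$. Clearly $H^0_e$ does not depend on $S$. If $e\ne0$, neither does $r_1$, by \eqref{gysin} and Lemma~\ref{euler}, and hence neither does $r_2$.

For (3), we have $r_0=\dim(V\otimes\kappa_e)^{G_k}$, and $\kappa_e$ has infinite order unless $e=1$, when it is trivial. Suppose that $\pi^n$ kills $H^0_e$. For $e'$ close to $e$ we have $\kappa_{e'}\equiv\kappa_e\bmod\pi^{n+1}$, so $H^0_{e'}[\pi^{n+1}]=H^0_e[\pi^{n+1}]=H^0_e$. As this is killed by $\pi^n$, it is all of $H^0_{e'}$.
\end{proof}

\section{$p$-adic $L$-functions}\label{secL}

\begin{notation}
From now on $k$ is totally real and $\chi$ is even. Put $\Lambda=\cO[[\Gamma]]=\cO[[T]]$ with $T=\gamma-1$. We regard $f$ in $\Frac(\Lambda)$ as a function on $\fX$ by evaluating at $T=\kappa(\gamma)-1$. For an integer $m<0$, let $L_S^*(m,\eta)$ be the value at $m$ of the Artin $L$-function without the Euler factors at $S$, formed in $\Qpbar$ by means of an isomorphism $\Qpbar\simeq\mathbb C$. It is independent of that isomorphism \cite[\S1]{CL}.
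\end{notation}

By the Weierstrass preparation theorem, for $f\neq0$ and almost all $\kappa$ we have
\begin{equation}\label{weier}
 |f(\kappa)|=c\prod_{|z-1|<1}|\kappa(\gamma)-z|^{n(z)},
\end{equation}
where $c>0$ and $n(z)$, the order of $f$ at $z$, is zero for almost all $z$. The values $|f(\kappa)|$ for almost all $\kappa$ determine each $n(z)$ (let $\kappa(\gamma)$ tend to $z$), and hence $c$. Moreover, $f$ is in $\Lambda^\times$ exactly when $c=1$ and all $n(z)$ vanish.

We quote the existence of $p$-adic $L$-functions in the following form. For $1$-dimensional characters it is due to Deligne and Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN}. The general case follows by Brauer induction; see \cite{G83}.

\begin{theorem}\label{DRthm}
For every finite set of finite primes $\Sigma\supseteq P$ there is a non-zero element $\cL_\Sigma(\chi)$ of $\Frac(\Lambda)$ whose values satisfy
\[
 \cL_\Sigma(\chi,\rho\kappa_m)=L_\Sigma^*(m,\chi\rho\,\omega^{m-1})
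\]
for all integers $m<0$ and all $\rho$ in $\fX$ of finite order.
\end{theorem}

The $p$-adic $L$-function is $L_{p,\Sigma}(s,\chi,k)=\cL_\Sigma(\chi,\kappa_s)$, which is visibly meromorphic on $\fB_k(E)$. An element of $\Frac(\Lambda)$ is determined by its values at the $\kappa_m$. Identities between classical $L$-values therefore pass to $\cL$. In particular
\begin{equation}\label{imprim}
 \cL_S(\chi,\kappa)=\cL_P(\chi,\kappa)\prod_{v\in S\setminus P}\cE_v(\chi,\kappa).
\end{equation}
For the same reason $\Phi(\chi,\kappa)=|\cL_S(\chi,\kappa)|$ obeys each of the following rules for almost all $\kappa$.
\begin{itemize}
\item[(A1)] $\Phi(\chi+\chi',\kappa)=\Phi(\chi,\kappa)\,\Phi(\chi',\kappa)$.
\item[(A2)] $\Phi(\Ind_{k'}^k\chi',\kappa)=\Phi(\chi',\kappa|_{\Gamma_{k'}})$ for a finite totally real extension $k'$ of $k$ inside $\Omega_S$.
\item[(A3)] $\Phi(\chi\rho,\kappa)=\Phi(\chi,\rho\kappa)$ for $\rho$ in $\fX$ of finite order.
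\item[(A4)] $\Phi(\sigma\chi,\sigma\kappa)=\Phi(\chi,\kappa)$ for $\sigma$ in $\Gal(\Qpbar/\Q_p)$.
\end{itemize}
All Artin characters here are even and unramified outside $S$. In (A2) we view $\Gamma_{k'}$ as an open subgroup of $\Gamma$, and over $k'$ we use the primes above $S$. Restriction to $\Gamma_{k'}$ is finite-to-one, so it respects ``almost all''.

\section{Iwasawa theory}\label{secIw}

For a finitely generated torsion $\Lambda$-module $X$, let $f_X$ be its characteristic power series, that is, $\pi^{\mu(X)}$ times the characteristic polynomial of $T$ on $X\otimes_\cO E$. Given $\kappa$, put $t=\gamma-\kappa(\gamma)$, so that $\Lambda/t\simeq\cO$. The next lemma is classical.

\begin{lemma}\label{herbrand}
The $\cO$-ranks of $X[t]$ and $X/t$ both equal the dimension of the $\kappa(\gamma)$-eigenspace of $\gamma$ on $X\otimes_\cO E$. This is at most $\ord_\kappa f_X$, and it is zero precisely when $f_X(\kappa)\ne0$. In that case
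\[
 |f_X(\kappa)|^{[E:\Q_p]}=\#X[t]\,/\,\#(X/t).
\]
\end{lemma}

\begin{proof}
Only the formula is not linear algebra. Both sides are multiplicative in short exact sequences, so we may take $X=\Lambda/\mathfrak p$ with $\mathfrak p$ a non-zero prime ideal. If $\mathfrak p$ is maximal, both sides are $1$. If $\mathfrak p=(f)$, then $X[t]=0$ and $X/t\simeq\cO/f(\kappa)$.
\end{proof}

For a totally real field $K$, let $\cM_K$ be the Galois group of the maximal Abelian pro-$p$-extension of $K_\infty$ unramified outside $p$ and the infinite places. By a theorem of Iwasawa \cite{Iw}, it is a finitely generated torsion $\Z_p[[\Gamma_K]]$-module.

Let $\alpha$ be an even $1$-dimensional character of $G_k$ of order prime to $p$. With $K=k_\alpha$ and $\Delta=\Gal(K/k)$, the group $\Gal(K_\infty/k)=\Delta\times\Gamma$ acts on $\cM_K$ by conjugation. Let $Y_\alpha$ be the direct summand of $\cM_K\otimes_{\Z_p}\cO$ on which $\Delta$ acts by $\alpha$. Put $h_\alpha=T$ if $\alpha$ is trivial and $h_\alpha=1$ otherwise. The case of the main conjecture that we need is
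\begin{equation}\label{MC}
 h_\alpha\,\cL_P(\alpha)\in f_{Y_\alpha}\Lambda^\times.
\end{equation}
For odd $p$ this is a theorem of Wiles \cite[Theorems~1.3 and~1.4]{Wiles}, quoted in the same form as in \cite[Theorem~4.2]{dJN}. For $p=2$ we make the following assumption, which is \cite[Assumption~4.4]{dJN}.

\begin{assumption}\label{ass}
If $p=2$, then \eqref{MC} holds for all totally real fields and all their $1$-dimensional characters of odd order.
\end{assumption}

The next proposition is unconditional. Note that $W^{G_v}=W$ for $v\mid\infty$, so that Proposition~\ref{structure} now says
\begin{equation}\label{even}
 r_1(\kappa)=r_0(\kappa)+r_2(\kappa),\qquad H^2(W_\kappa)\simeq(E/\cO)^{r_2(\kappa)}.
\end{equation}

\begin{definition}
We call $\kappa$ \emph{regular} for $\chi$ if $r_0(\kappa)=r_2(\kappa)=0$. By \eqref{even}, $H^1(W_\kappa)$ is then finite and $H^2(W_\kappa)=0$, and we put
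\[
 \EC(\chi,\kappa)=\bigl(\#H^0(W_\kappa)/\#H^1(W_\kappa)\bigr)^{1/[E:\Q_p]}.
\]
\end{definition}

\begin{proposition}\label{descent}
Almost all $\kappa$ are regular. There is a non-zero $F$ in $\Frac(\Lambda)$ such that, for every $\kappa$ in $\fX$:
\begin{enumerate}
\item $\ord_\kappa F\ge r_2(\kappa)-r_0(\kappa)$, with equality if $r_2(\kappa)=0$;
\item $|F(\kappa)|=\EC(\chi,\kappa)$ if $\kappa$ is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X_i=H^i(\Gal(\Omega_S/k_\infty),W)^\vee$, with the contragredient action of $\Gamma$, and $X_{-1}=0$. The group $\Gamma$ has cohomological dimension $1$, and $\kappa$ is trivial on $\Gal(\Omega_S/k_\infty)$. So the dual of the Hochschild--Serre spectral sequence consists of the exact sequences
\begin{equation}\label{HS}
 0\to X_i/t\to H^i(W_\kappa)^\vee\to X_{i-1}[t]\to0.
\end{equation}
By Proposition~\ref{structure} and Nakayama's lemma, the $X_i$ are finitely generated over $\Lambda$.

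The module $X_0$ is a quotient of $\Hom_\cO(M,\cO)$. So it is $\Lambda$-torsion, and $\gamma$ acts on it with finite order. To see that $X_1$ is torsion, let $K=k_\chi$ and let $\cM'$ be the maximal Abelian pro-$p$ quotient of $\Gal(\Omega_S/K_\infty)$. The kernel of $\cM'\to\cM_K$ is generated by the inertia groups at the finitely many primes of $K_\infty$ above $S\setminus P$. These are tame, hence procyclic, so $\cM'$ is torsion over $\Z_p[[\Gamma_K]]$. The restriction map $X_1^\vee\to\Hom(\cM',W)$ is $\Gamma_K$-equivariant and its kernel is killed by $[K:k]$. Hence $X_1$ is torsion.

Put $F=f_{X_1}/f_{X_0}$. Lemma~\ref{herbrand} and \eqref{HS} give $r_0(\kappa)=\rank X_0/t$ and $r_1(\kappa)=\rank X_1/t+r_0(\kappa)$. As $\gamma$ is semisimple on $X_0\otimes_\cO E$, we find from \eqref{even} that
\[
 r_0(\kappa)=\ord_\kappa f_{X_0},\qquad r_2(\kappa)=\rank X_1/t\le\ord_\kappa f_{X_1},
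\]
where the last two numbers vanish simultaneously. This proves (1), and shows that $\kappa$ is regular unless it is a zero of $f_{X_0}f_{X_1}$. If $\kappa$ is regular then $H^2(W_\kappa)=0$, so $X_1[t]=0$ by \eqref{HS}. Therefore
\[
 \frac{\#H^0(W_\kappa)}{\#H^1(W_\kappa)}
 =\frac{\#(X_0/t)}{\#X_0[t]}\cdot\frac{\#X_1[t]}{\#(X_1/t)}=|F(\kappa)|^{[E:\Q_p]}.\qedhere
\]
\end{proof}

\section{The multiplicative Euler characteristic and the $p$-adic $L$-function}\label{secEC}

\begin{lemma}\label{formal}
The number $\EC(\chi,\kappa)$ does not depend on $M$, and $\Phi=\EC$ obeys {\rm(A1)--(A4)}.
\end{lemma}

\begin{proof}
Let $A$ be the first term of \eqref{isogeny}, with $\kappa$ regular. Since $H^2(W_\kappa)=0$, the long exact cohomology sequence may be cut off after $H^2(A)$. Complex conjugations act trivially on $A$, so the right-hand side of \eqref{tate} is zero. Hence $W$ and $W'$ give the same value of $\EC$.

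We may now choose the lattices freely. Then (A1) comes from a direct sum and (A2) from Shapiro's lemma. In (A3) and (A4) the two sides are computed from isomorphic $\Z_p[G_S]$-modules.
\end{proof}

\begin{theorem}\label{compare}
Make Assumption~\ref{ass} if $p=2$. Then $F/\cL_S(\chi)$ is a unit of $\Lambda$.
\end{theorem}

\begin{proof}
For almost all $\kappa$, Proposition~\ref{descent} and \eqref{weier} for $F/\cL_S(\chi)$ give
\[
 \delta(\chi,\kappa):=\frac{\EC(\chi,\kappa)}{|\cL_S(\chi,\kappa)|}=c(\chi)\prod_z|\kappa(\gamma)-z|^{n_\chi(z)}.
\]
Call $\chi$ \emph{good} if $\delta(\chi,\kappa)=1$ for almost all $\kappa$, that is, if $c(\chi)=1$ and $n_\chi=0$. We must show that every $\chi$, over every totally real base field, is good. The function $\delta$ obeys (A1)--(A4). In particular, sums and differences of good characters are good, and so are characters induced from good ones.

\smallskip
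\emph{Step 1: $\chi=\alpha$ is $1$-dimensional of order prime to $p$.}
Use the notation of \eqref{MC}, and put $A=W_\kappa$. We exclude finitely many $\kappa$, so that $\kappa$ is non-trivial, no $\cE_v(\alpha,\kappa)$ with $v\in S\setminus P$ vanishes, and $\kappa$ is regular for the trivial character of $G_K$ and the set $P$. For that character and set we have $X_0=\cO$ and $X_1=\cM_K\otimes_{\Z_p}\cO$, so \eqref{HS} shows that
\[
 H^1(\cO_{K,P},A)=\Hom_\Gamma(\cM_K,A),\qquad H^2(\cO_{K,P},A)=0,\qquad Y_\alpha[t]=0.
\]
Apply \eqref{gysin} over $K$ to the primes above $P\subseteq S$, and take $\Delta$-invariants, which is exact because $p\nmid\#\Delta$. The result is an exact sequence
\[
 0\to(Y_\alpha/t)^\vee\to H^1(A)\to\bigoplus_{v\in S\setminus P}A(-1)^{G_v}\to0.
\]
If $\alpha(g)\ne1$ then $\alpha(g)-1$ is a unit. So at a ramified prime $v$ we have $A(-1)^{G_v}=0$ and $\cE_v(\alpha,\kappa)=1$. For the same reason $H^0(A)=0$ unless $\alpha$ is trivial, in which case $H^0(A)=A[\kappa(\gamma)-1]$. Lemmas~\ref{euler}(1) and~\ref{herbrand} now give
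\[
 \EC(\alpha,\kappa)=\Bigl|\frac{f_{Y_\alpha}(\kappa)}{h_\alpha(\kappa)}\prod_{v\in S\setminus P}\cE_v(\alpha,\kappa)\Bigr|.
\]
This equals $|\cL_S(\alpha,\kappa)|$ by \eqref{MC} and \eqref{imprim}.

\smallskip
\emph{Step 2: $\chi$ is $1$-dimensional.}
Write $\chi=\alpha\beta$, where $\alpha$ and $\beta$ are powers of $\chi$, the order of $\alpha$ is prime to $p$, and the order $b$ of $\beta$ is a power of $p$. We may assume $b>1$. For any even $1$-dimensional character $\lambda$ unramified outside $S$, and any positive multiple $N$ of its order,
\begin{equation}\label{orbit}
 \sum_{j=0}^{N-1}\alpha\lambda^j\quad\text{is good}.
\end{equation}
Indeed, this sum is a multiple of $\Ind_{k_\lambda}^k(\alpha|_{G_{k_\lambda}})$, and Step~1 applies over $k_\lambda$.

Taking $(\lambda,N)=(\beta,b)$ and $(\beta^p,b/p)$ in \eqref{orbit}, we see that the product of the $c(\alpha\beta^j)$ over $j$ in $(\Z/b\Z)^\times$ is $1$. These characters are all conjugate to $\chi$ over $\Q_p$, because $\Q_p(\alpha)$ is unramified and $\Q_p(\mu_b)$ is totally ramified of degree $\#(\Z/b\Z)^\times$. By (A4) they have the same $c$. Hence $c(\chi)=1$.

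To show that $n_\chi=0$, fix $m\ge1$ and consider, for any even character $\theta$ unramified outside $S$, the power sum
\[
 s_m(\theta)=\sum_z n_\theta(z)\,z^{-m}\in\Qpbar.
\]
It is additive in $\theta$ and vanishes if $\theta$ is good. For $\rho$ in $\fX$ of finite order, (A3) gives $n_{\theta\rho}(z)=n_\theta(\rho(\gamma)z)$, so that
\[
 s_m(\theta\rho)=\rho(\gamma)^m s_m(\theta).
\]
Let $\xi$ be any $b$-th root of unity. Since $\mu_{p^\infty}$ is divisible, we can choose $\rho$ of finite order with $\rho(\gamma)^m=\xi$. Apply \eqref{orbit} with $\lambda=\beta\rho$ and with $N$ divisible by the orders of $\beta$ and $\rho$. This yields
\[
 0=\sum_{j=0}^{N-1}s_m(\alpha\beta^j\rho^j)=\frac Nb\sum_{j=0}^{b-1}s_m(\alpha\beta^j)\,\xi^j.
\]
A polynomial of degree less than $b$ that vanishes at all $b$-th roots of unity is zero. So $s_m(\chi)=s_m(\alpha\beta)=0$. As this holds for all $m\geq1$, Vandermonde's determinant gives $n_\chi=0$.

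\smallskip
\emph{Step 3: $\chi$ is arbitrary.}
By Brauer's theorem, $\chi$ is an integral linear combination of characters induced from $1$-dimensional characters of the groups $\Gal(k_\chi/k')$ with $k\subseteq k'\subseteq k_\chi$. These are good by Step~2.
\end{proof}

\begin{remark}\label{gap}
(1) The counterpart of Step~2 in the proof of \cite[Theorem~5.5]{dJN} takes $|L_{p,S}(e,\sigma\chi,k)|$ and $|L_{p,S}(e,\chi,k)|$ to be equal. As (A4) shows, conjugation also moves $e$. That argument therefore applies when the required $\sigma$ can be chosen to fix $e$, for instance when $e$ is in $\Q_p$. The power sums deal with all $e$.

(2) We have used \eqref{MC} only over finite extensions of $k$ inside $k_\chi k_\infty$. If $\chi$ is a multiple of the trivial character, Step~1 over $k$ suffices. So for $p=2$, $k=\Q$ and such $\chi$, the theorem is unconditional, by \cite[Remark~4.5]{dJN}.
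\end{remark}

One more lemma is needed to put back the Euler factors at $s=0$.

\begin{lemma}\label{units}
With $V'=V\otimes\omega^{-1}$ we have $r_1(\kappa_0)\ge\sum_{v\in S}\dim V'^{\,G_v}$.
\end{lemma}

\begin{proof}
Put $W'=W\otimes\omega^{-1}$, so that $W_{\kappa_0}=W'(1)$. Let $K=k_\chi(\mu_{2p})$, $\Delta=\Gal(K/k)$ and $U=\cO_{K,S}^\times$. Since $G_K$ acts trivially on $W'$, Kummer theory gives a $\Delta$-equivariant injection $U\otimes_\Z W'\to H^1(\cO_{K,S},W'(1))$. The cokernel of the restriction map $H^1(W'(1))\to H^1(\cO_{K,S},W'(1))^\Delta$ is killed by $\#\Delta$. Hence $r_1(\kappa_0)\ge\dim(U\otimes_\Z V')^\Delta$. By Dirichlet's unit theorem, $(U\otimes\Q)\oplus\Q$ is the permutation representation of $\Delta$ on the places of $K$ above $S$ and $\infty$. Therefore
\[
 \dim(U\otimes_\Z V')^\Delta+\dim V'^{\,\Delta}=\sum_{v\in S}\dim V'^{\,G_v}+\sum_{v\mid\infty}\dim V'^{\,G_v}.
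\]
Complex conjugations act on $V'$ as $-1$, so the second term on each side is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The map $s\mapsto\kappa_s(\gamma)=q^{1-s}$ is injective on $\fB_k(E)$ and has nowhere vanishing derivative. By injectivity and Proposition~\ref{descent}, $H^i_e$ is finite for $i\le2$ and almost all $e$. For $i\ge3$ it is cofinitely generated and, by \eqref{high}, killed by $2$, so it is finite for every $e$.

By Theorem~\ref{compare}, Proposition~\ref{descent} holds with $\cL_S(\chi)$ in place of $F$. As $\nu=\ord_{\kappa_e}\cL_S(\chi)$, we get $\nu\ge r_2-r_0$, with equality if $r_2=0$. If $r_2\ne0$ then $1-r_0\le r_2-r_0$. This proves (1).

For $e$ in $\fB_\chi(E)$ we have $r_0=0$ by Theorem~\ref{thmA}(3). So $\nu\geq0$, and $\nu=0$ exactly when $r_2=0$. By \eqref{even}, each of (b), (c) and (d) is also equivalent to $r_2=0$. The formula in (3) is then Proposition~\ref{descent}(2).

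Part (2) for $L_{p,S}$ follows from $\nu\ge-r_0$ and Theorem~\ref{thmA}(3). By \eqref{imprim} and Lemma~\ref{euler}(2), the functions $L_p$ and $L_{p,S}$ have the same order at every $e\ne0$. At $e=0$ we have $r_0=0$ and $\nu\ge r_2=r_1$, so Lemma~\ref{units} gives
\[
 \ord_{s=0}L_p(s,\chi,k)=\nu-\sum_{v\in S\setminus P}\dim(V\otimes\omega^{-1})^{G_v}\ge0.\qedhere
\]
\end{proof}

\end{document}
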